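# The Geramita–Raicu conjecture on catalecticant ideals, and effective equations for secant varieties of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Geramita–Raicu conjecture in characteristic zero: for every $k$, the ideals of $k\times k$ minors of the middle catalecticant matrices coincide, and those of the outer ones form a chain. We then give explicit bounds under which these minors generate the ideals of all higher secant varieties of $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$. We also prove the Deery–Geramita saturation conjecture in large degree.

## 1. Introduction

Let $K$ be algebraically closed of characteristic zero. For a subspace $W$ of a commutative $K$-algebra, we regard $\operatorname{Sym}W$ as a polynomial ring with linear forms $z_f$, $f\in W$. If $UV\subseteq W$, let $I_k(U,V)\subseteq\operatorname{Sym}W$ be the ideal generated by the minors
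$$[f\,|\,g]=\det(z_{f_ig_j})_{i,j=1}^k,\qquad f_i\in U,\ g_j\in V .$$
Let $S=K[x_0,\dots,x_n]$ with $n\ge1$. Then $I_k(a,b):=I_k(S_a,S_b)\subseteq \operatorname{Sym}S_{a+b}$ is the ideal of $k\times k$ minors of the generic $(a,b)$ catalecticant matrix.

### Comparing catalecticant ideals

Raicu [R1, Conjecture 1.2], making a question of Geramita [Ge] explicit, conjectured the following for $d\ge 2k-2$. The ideal $I_k(a,d-a)$ is independent of $a$ when $k-1\le a\le d-k+1$, and it increases strictly with $a$ when $1\le a\le k-1$.

This is classical for binary forms. In any number of variables it was known for $k=2$ (Pucci [Pu]), for $k=3$ (Raicu [R1]) and for $k=4$ (Raicu [R2]). For general $k$, the inclusions and equalities were known up to radical. Buczyński and Keneshlou [BK] proved that the middle ideals define the same scheme away from the locus of rank at most $k-2$.

**Theorem A.** *Let $k\ge2$.*

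1. *If $a\ge 0$ and $b\ge k$, then $I_k(a,b)\subseteq I_k(a+1,b-1)$.*
2. *If $d\ge 2k-2$, then the ideals $I_k(a,d-a)$ with $k-1\le a\le d-k+1$ are all equal, and*
$$I_k(1,d-1)\subseteq I_k(2,d-2)\subseteq\dots\subseteq I_k(k-1,d-k+1).$$
*Each of these inclusions is strict unless both of its sides are zero.*

This settles the conjecture. The exception for zero ideals, omitted in [R1], occurs only when the matrices have fewer than $k$ rows.

### Equations of secant varieties

Let $\sigma_r(X)$ be the closure of the union of the spans of $r$ points of $X$. The conjectures of Eisenbud–Koh–Stillman and Sidman–Smith [SS] concern when its ideal is generated by $(r+1)\times(r+1)$ catalecticant minors.

For Veronese surfaces the set-theoretic statement is in [BB]. Agostini and Park [AP], building on [CLPS] and on Haiman's work, proved the ideal-theoretic statement for sufficiently ample embeddings of smooth surfaces. Their proof gives no bound on the ampleness. General effective results are known for curves [AP] and for $r\le2$ [AP, CP]. I know of no earlier explicit bound valid for all $r$ on $\mathbb P^2$, or for general bidegrees on $\mathbb P^1\times\mathbb P^1$.

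**Theorem B.** *Let $r\ge 1$.*

1. *If $n=2$, $d\ge r(r+3)$ and $r\le a\le d-r$, then $I_{r+1}(a,d-a)$ is the prime ideal of $\sigma_r(v_d(\mathbb P^n))$. For $r=3$ this holds for every $n\geq 2$.*
2. *Let $A=\mathcal O(a_1,a_2)$ and $B=\mathcal O(b_1,b_2)$ on $\mathbb P^1\times\mathbb P^1$, with all $a_i,b_i\ge r$. Then $I_{r+1}(H^0A,H^0B)$ is the prime ideal of $\sigma_r$ of the embedding by $A\otimes B$.*

The bound $r$ in (2) cannot be lowered. Theorem 6.1 also covers Hirzebruch surfaces. In (1) one might hope for $d\ge2r$, which I do not prove.

### Saturation

The Deery–Geramita conjecture says that every $I_k(a,b)$ is saturated. It is stated as open in [BK].

**Theorem C.** *For fixed $n$ and $k\ge2$ there is a $d_0$ such that, for all $d\ge d_0$ and $0\le a\le d$, the variable $z_{x_0^d}$ is a nonzerodivisor modulo $I_k(a,d-a)$. In particular these ideals are saturated.*

The number $d_0$ is not effective, and the conjecture remains open below it.

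### Method and credit

The key idea comes from Raicu, Sam and Weyman [RSW]. They fix the number $k$ of tensor factors and let the degree vary. The Segre ring $\bigoplus_bS_b^{\otimes k}$ and its summands, such as $\bigoplus_b\bigwedge^kS_b$, then become finite modules over the coordinate ring of the Chow variety, which is generated by the tensors $v^{\otimes k}$ with $v\in S_1$. The pairing $[f\,|\,g]$ is balanced for this action, so Theorem A follows from a bound on the degrees of module generators. The regularity theorem of [RSW] gives the bound $(k-1)n$, and we improve it to $k-1$. For Theorem B(1) we show that a power of this action on the quotient of the secant ideal by the minors is both zero and surjective.

Lemma 2.1 is a relative of the Dedekind–Mertens lemma. Its proof uses polarization operators in a way familiar from work on the Foulkes–Howe map, such as [Ik]. Lemma 4.1 is modelled on the Kleitman–Lovász theorem [Lo]. The leading-term analysis in Section 5 is inspired by Cavey [Ca].

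## 2. Proof of Theorem A

**Lemma 2.1.** *For $b\ge k$, the space $S_b^{\otimes k}$ is spanned by the tensors $vg_1\otimes\dots\otimes vg_k$ with $v\in S_1$ and $g_i\in S_{b-1}$.*

*Proof.* It suffices to show that $S_1\otimes S_2\otimes\dots\otimes S_k$ is spanned by tensors $vg_1\otimes\dots\otimes vg_k$, since we may then multiply each factor by arbitrary forms. We use induction on $k$. The case $k=1$ is trivial.

The operators $\sum_i\partial_i\otimes x_i$ and $\sum_ix_i\otimes\partial_i$ generate an action of $\mathfrak{sl}_2$ on $\bigoplus_{i+j=2k-1}S_i\otimes S_j$, in which $S_i\otimes S_j$ has weight $j-i$. Hence the first operator is a bijection $S_k\otimes S_{k-1}\to S_{k-1}\otimes S_k$. Its source is spanned by the tensors $v^k\otimes g$, so its target is spanned by the tensors $v^{k-1}\otimes vg$.

Embed $S_{k-1}$ in $S_1^{\otimes(k-1)}$ by $v^{k-1}\mapsto v^{\otimes(k-1)}$. We find that every $w^{\otimes(k-1)}\otimes h$, with $w\in S_1$ and $h\in S_k$, is a linear combination of tensors $v^{\otimes(k-1)}\otimes vg$. Multiplying by $g_1\otimes\dots\otimes g_{k-1}\otimes1$ puts $wg_1\otimes\dots\otimes wg_{k-1}\otimes h$ in the required span. By induction, these tensors span the whole space. ∎

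**Proposition 2.2.** *For finite-dimensional subspaces $U,V,L$ of any commutative $K$-algebra,*
$$I_k(U,L^kV)\subseteq I_k(UL,L^{k-1}V).$$

*Proof.* By Lemma 2.1 applied to $\operatorname{Sym}L$, the space $(L^kV)^{\otimes k}$ is spanned by tensors $vg_1\otimes\dots\otimes vg_k$ with $v\in L$ and $g_i\in L^{k-1}V$. A minor is multilinear in its columns, and
$$[f_1,\dots,f_k\,|\,vg_1,\dots,vg_k]=[vf_1,\dots,vf_k\,|\,g_1,\dots,g_k].\qquad∎$$

*Proof of Theorem A.* Part (1) is Proposition 2.2 with $L=S_1$, and it gives the chain in (2). If $b\ge k$ and $a+1\ge k$, then (1) applied to the transposed matrix gives the reverse inclusion. This proves the equalities.

For strictness, let $1\le a\le k-2$. If $\dim S_{a+1}<k$, then both $I_k(a,d-a)$ and $I_k(a+1,d-a-1)$ are zero. Otherwise take $a+2$ collinear points, and extend them to $k$ points imposing independent conditions on $S_{a+1}$. These points impose independent conditions on $S_{d-a-1}$, because $d-a-1\ge a+1$. They impose dependent conditions on $S_a$. So at the sum of their evaluation functionals, the $(a+1,d-a-1)$ catalecticant has rank $k$ and the $(a,d-a)$ catalecticant has smaller rank. ∎

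## 3. Tensors as functions, and the proof of Theorem C

Let $R=K[x_1,\dots,x_n]$, and identify $S_d$ with $R_{\le d}$ by setting $x_0=1$. For $W\subseteq R$, we view elements of $W^{\otimes m}$ as functions of $m$ points $P_1,\dots,P_m\in K^n$. Let $\pi:W^{\otimes m}\to\operatorname{Sym}^mW$ be the projection. Let $\widetilde F$ be the unique symmetric tensor with $\pi(\widetilde F)=F$. Then
$$[f\,|\,g]=\pi\Big(\det(f_j(P_i))\prod_i g_i(P_i)\Big),\qquad \widetilde{[f\,|\,g]}=\frac1{k!}\det(f_j(P_i))\det(g_j(P_i)).\tag{3.1}$$

We now prove Theorem C. By Theorem A and transposition, it suffices to treat the finitely many values $a\le k-1$. For $a=0$ the ideal is zero. Fix $a\ge1$ and put $I_\infty=I_k(R_{\le a},R)\subseteq\operatorname{Sym}R$. The variable $z_{x_0^d}$ is now $z_1$, so the theorem follows from the next two lemmas.

**Lemma 3.1.** *The variable $z_1$ is a nonzerodivisor modulo $I_\infty$.*

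*Proof.* Define a linear operator on $\operatorname{Sym}R$ by
$$D(z_{h_1}\cdots z_{h_m})=\sum_{i<j}z_{h_ih_j}\prod_{l\ne i,j}z_{h_l}.$$
Apply $D$ to a minor times a monomial. The terms merging two entries of the minor cancel in pairs. The terms merging an entry with an outside factor $z_h$ replace the minor by $\sum_j[f\,|\,g_1,\dots,hg_j,\dots,g_k]$. The remaining terms leave the minor intact. Hence $D$ acts on $\operatorname{Sym}R/I_\infty$.

For $F$ of degree $m$ we have $D(z_1F)=z_1DF+mF$. Therefore
$$D^j(z_1F)=z_1D^jF+\big(m+(m-1)+\dots+(m-j+1)\big)D^{j-1}F .$$
Let $F$ be a nonzero element of degree $m\ge1$ in the quotient, and take $j$ minimal with $D^jF=0$. Then $1\le j\le m$, and the formula shows $z_1F\neq0$. For $m=0$, note that $z_1\notin I_\infty$ because $k\ge2$. ∎

**Lemma 3.2.** *For $d\gg0$, we have $I_\infty\cap\operatorname{Sym}R_{\le d}=I_k(a,d-a)$.*

*Proof.* Write $S^{\otimes m}=K[x_{ij}:1\le i\le m,\ 0\le j\le n]$ and $\mathfrak m_i=(x_{i0},\dots,x_{in})$. Let $H_m$ be the ideal generated by all determinants $\det(f_j(P_{i_l}))_{j,l=1}^k$ with $f_j\in S_a$ and $i_l\le m$. Put
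$$H'_m=H_m:(x_{10}\cdots x_{m0})^\infty,\qquad H'=\bigcup_mH'_m .$$
We use Cohen's theorem (see [HS]): an ideal of $K[x_{ij}:i\ge1,\ 0\le j\le n]$ that is stable under permutations of the index $i$ is generated by finitely many orbits. So $H'$ is generated by the orbits of finitely many multihomogeneous elements $g$.

After renumbering, each such $g$ has positive degree in exactly the points $P_1,\dots,P_q$, for some $q\ge1$. It lies in some $H'_m$ with $m\ge q$. Substituting $P_1$ for the other points shows that $g\in H'_q$.

The associated primes of $H_q$ are stable under the connected group $GL_{n+1}$. Thus any of them that contains $x_{i0}$ contains $\mathfrak m_i$. By primary decomposition, $(\mathfrak m_1\cdots\mathfrak m_q)^Ng\subseteq H_q$ for some $N$. Choose one $N$ for all $g$, and let $d_0$ be $N$ plus the largest degree of any $g$ in any one point.

Let $d\ge d_0$. For every $m$, an element of $H'_m$ of multidegree $(d,\dots,d)$ is a sum of multihomogeneous multiples of translates of the $g$. Each coefficient has degree at least $N$ in each of the $m$ points. So the element lies in $H_m$.

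Now let $F\in I_\infty\cap\operatorname{Sym}^mR_{\le d}$. By (3.1), the homogenization of $\widetilde F$ in multidegree $(d,\dots,d)$ lies in $H_m'$, hence in $H_m$. Applying $\pi$ and (3.1) gives $F\in I_k(a,d-a)$. The other inclusion is clear. ∎

## 4. An interpolation lemma

Fix integers $\alpha_1\le\dots\le\alpha_t$. Call distinct $i,j\in[t]=\{1,\dots,t\}$ *adjacent* if $|\alpha_i-\alpha_j|\le1$. A *clique* is a set of pairwise adjacent indices. The *flat* of a partition of $[t]$ is the set of $y\in K^t$ that are constant on each block. For $A\subseteq[t]$ put
$$\delta_A=\prod_{\substack{i<j\text{ in }A\\ i,j\text{ adjacent}}}(y_j-y_i).$$
A polynomial in $y_1,\dots,y_t$ is *$s$-null* if it vanishes on the flat of every partition of $[t]$ into fewer than $s$ cliques. If $|A|=s$, then $\delta_A$ is $s$-null by the pigeonhole principle. A polynomial is *$\mathbf d$-bounded* if its degree in each $y_i$ is at most $d_i$.

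**Lemma 4.1.** *Let $s\ge1$, and let $d_i\ge2s-2$ for all $i$. Every $\mathbf d$-bounded $s$-null polynomial $c$ is a sum of $\mathbf d$-bounded polynomials $\delta_Ag_A$ with $|A|=s$.*

*Proof.* We prove the following by induction on $t-j$. The lemma is the case $j=0$.

> Let $0\le j\le\min(s,t)$. Suppose that $d_i\ge2s-2$ for $i>j$, and that $[j]$ can be listed as $w_1,\dots,w_j$ with $d_{w_\rho}\ge s-2+\rho$. Then every $\mathbf d$-bounded $s$-null multiple $c$ of $\delta_{[j]}$ is a sum of $\mathbf d$-bounded terms $\delta_Ag_A$ with $|A|=s$ and $A\supseteq[j]$.

If $j=s$ there is nothing to prove. If $j=t<s$, the partition into singletons shows that $c=0$. Otherwise put $v=j+1$. We will subtract terms of the permitted form until $c$ is divisible by $\delta_{[j+1]}$. The induction hypothesis, with $v$ appended to the list, then finishes the proof.

Treat the elements of $[j]$ adjacent to $v$ one at a time, in the reverse order of the list. Let $B$ be the set already treated and let $w$ be the next one. At this stage
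$$c=\delta_{[j]}\,\theta\,c',\qquad\theta=\prod_{i\in B}(y_v-y_i).$$
Put $\bar c=\delta_{[j]}\,c'|_{y_v=y_w}$, a polynomial on the index set $[t]\setminus\{v\}$.

*The polynomial $\bar c$ is $s$-null.* Take a partition of $[t]\setminus\{v\}$ into fewer than $s$ cliques. If two elements of $[j]$ share a block, then $\delta_{[j]}$ vanishes on its flat. Otherwise add $v$ to the block of $w$. Every other member $i$ of that block has $i>v$, so $\alpha_w\le\alpha_v\le\alpha_i\le\alpha_w+1$, and the block is still a clique. On the resulting flat $c$ vanishes, while $\delta_{[j]}\theta$ is not identically zero. So $c'$ vanishes there.

*The degree hypothesis persists.* The polynomial $\bar c$ is $\bar{\mathbf d}$-bounded, where
$$\bar d_w=d_w+d_v-|B|,\qquad \bar d_i=d_i-1\ \ (i\in B),\qquad \bar d_i=d_i\ \text{ otherwise}.$$
Move $w$ to the end of the list. Each element of $B$ moves one place earlier, so it still satisfies its inequality. Also $\bar d_w\ge(s-1)+(2s-2)-(s-2)\ge s-2+j$.

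By induction, $\bar c=\sum\delta_A\bar g_A$ with $\bar{\mathbf d}$-bounded terms, $[j]\subseteq A$ and $v\notin A$. We have
$$\deg_{y_w}\bar g_A\le(d_w-\deg_{y_w}\delta_A)+(d_v-|B|).$$
Both summands are nonnegative, since $\deg_{y_w}\delta_A\le s-1\le d_w$ and $|B|\le s-2$. So we can replace some factors $y_w$ by $y_v$ in each monomial of $\bar g_A$, obtaining $g_A$ such that $\theta\delta_Ag_A$ is $\mathbf d$-bounded. Then $c-\sum\theta\delta_Ag_A$ is $\mathbf d$-bounded, $s$-null, and divisible by $\delta_{[j]}\theta\,(y_v-y_w)$. This completes the step for $w$. ∎

## 5. Reduction by minors on a surface

From now on $R=K[x,y]$, with $x=x_1/x_0$ and $y=x_2/x_0$. In this section $(x_i,y_i)$ denotes the coordinates of the point $P_i$.

For $W\subseteq R$, let $\Sigma_r(W)\subseteq\operatorname{Sym}W$ be the ideal of polynomials vanishing on all linear combinations of $r$ evaluation functionals. It is the ideal of the $r$-th secant variety, and $\Sigma_0(W)$ is the irrelevant ideal. The value of $F\in\operatorname{Sym}^mW$ at $\sum c_i\operatorname{ev}_{Q_i}$ is $\sum c_{i_1}\cdots c_{i_m}\widetilde F(Q_{i_1},\dots,Q_{i_m})$. Comparing coefficients in the $c_i$ gives
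$$F\in\Sigma_r(W)\iff\widetilde F\text{ vanishes on all tuples with at most $r$ distinct points.}\tag{5.1}$$
We always have $I_{r+1}(U,V)\subseteq\Sigma_r(W)$, because each evaluation functional gives a matrix of rank at most one.

### Setup

Fix an integer $\epsilon\ge0$ and put
$$T(h,a)=\operatorname{span}\{x^py^q:0\le p\le h,\ 0\le q\le a-\epsilon p\}.$$
For $h\ge0$, $a\ge\epsilon\lfloor h/2\rfloor$ and $b\ge\epsilon\lceil h/2\rceil$, let
$$U=T(\lfloor h/2\rfloor,a),\qquad V=T(\lceil h/2\rceil,b),\qquad W=T(h,a+b).\tag{5.2}$$
Each monomial of $W$ of $x$-degree $p$ is a product of monomials of $U$ and $V$ of $x$-degrees $\lfloor p/2\rfloor$ and $\lceil p/2\rceil$. In particular $W=UV$. Put
$$\ell_{2i}=a-\epsilon i,\qquad\ell_{2i-1}=b-\epsilon i,\qquad u_p=\ell_{p-1}+\ell_p=a+b-\epsilon p .$$

The variable $z_{x^py^q}$ has *level* $p$. The *profile* of a list of levels, or of a monomial in $\operatorname{Sym}W$, is $(\nu_0,\nu_1,\dots)$, where $\nu_p$ counts the entries of level $p$. We order profiles lexicographically, which is compatible with addition. The *leading profile* of a polynomial is the largest profile of its monomials. We use two facts.

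**(P1)** If $i<i'$ and $j<j'$, replacing the levels $i+j',\,i'+j$ by $i+j,\,i'+j'$ strictly increases the profile. The first change is at level $i+j$. Consequently, if the rows and columns of a minor are monomials sorted by $x$-degree, no term has larger profile than the diagonal term.

**(P2)** Among multisets of levels with given size and sum, the one whose entries differ by at most $1$ has strictly the smallest profile. Indeed, if $i+2\le j$, replacing $i,j$ by $i+1,j-1$ lowers the profile.

### Leading forms of minors

Let $0\le\beta_1\le\dots\le\beta_s\le h$. A *$\beta$-minor* is a minor $[f\,|\,g]$ in which $f_i\in U$ and $g_i\in V$ are monomials of $x$-degrees $\lfloor\beta_i/2\rfloor$ and $\lceil\beta_i/2\rceil$. Let $[f\,|\,g]_\beta$ be its component with the profile of $\beta$. By (P1), all its other components have smaller profile.

**Lemma 5.1.** *Suppose that $\ell_p\ge s-1$ for $-1\le p\le\beta_s$. Let $c(y_1,\dots,y_s)$ be divisible by $\delta_{[s]}$, formed with respect to $\beta$, and suppose that $\deg_{y_i}c\le u_{\beta_i}$ for all $i$. Then $\pi(x^\beta c)$ is a linear combination of the forms $[f\,|\,g]_\beta$.*

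*Proof.* Put $q=\beta_s$, $Y_p=\{y_i:\beta_i=p\}$ and $\nu_p=|Y_p|$. For $-1\le p\le q$ put $e_p=\ell_p+1-\nu_p-\nu_{p+1}$. The hypothesis gives
$$e_p\ge\nu_{p-1}\ge0.\tag{5.3}$$

For a set $Y$ of variables, let $\Delta(Y)$ be its Vandermonde product. Let $E(Y)$ be the span of its elementary symmetric polynomials, including $1$. The power $E(Y)^e$ is the space of symmetric polynomials of degree at most $e$ in each variable. Write
$$E_p=E(Y_p),\qquad E_{p,p+1}=E(Y_p\cup Y_{p+1}),\qquad\Theta=\prod_{p=-1}^q\Delta(Y_p\cup Y_{p+1}).$$

Averaging $c$ over permutations within each $Y_p$ preserves $\pi(x^\beta c)$ and the hypotheses. After averaging, $c/\delta_{[s]}$ is alternating in each $Y_p$. Hence $c$ is divisible by $\delta_{[s]}\prod_p\Delta(Y_p)=\pm\Theta$. Counting degrees gives
$$c\in\Theta\prod_{p=0}^qE_p^{\,e_{p-1}+e_p}.\tag{5.4}$$

By (3.1), $[f\,|\,g]_\beta$ is a nonzero constant times $\pi(x^\beta c_{f,g})$, where $c_{f,g}$ is the coefficient of $x^\beta$ in $\det(f_j(P_i))\det(g_j(P_i))$. Comparing partial sums shows that rearrangements of $\lfloor\beta/2\rfloor$ and $\lceil\beta/2\rceil$ add up to $\beta$ only when both are sorted. So $c_{f,g}$ is a product of alternants, one for each set $Y_p\cup Y_{p+1}$, with freely chosen exponents at most $\ell_p$. The even $p$ come from $f$ and the odd $p$ from $g$. Thus the $c_{f,g}$ span
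$$\Theta\prod_{p=-1}^qE_{p,p+1}^{\,e_p}.\tag{5.5}$$

The Dedekind–Mertens lemma (see [HH]) says that the content ideals of univariate polynomials $\phi,\psi$ over a commutative ring satisfy
$$\mathfrak c(\phi)\,\mathfrak c(\psi)^{e+1}=\mathfrak c(\phi\psi)\,\mathfrak c(\psi)^e\qquad\text{for }e\ge\deg\phi .$$
For indeterminate coefficients, both sides are generated in the same bidegree. So the identity also holds for the $K$-spans of the coefficients. Specializing to the monic polynomials with roots $Y_p$ and $Y_{p+1}$ gives $E_pE_{p+1}^{e+1}=E_{p,p+1}E_{p+1}^e$ for $e\ge\nu_p$. By (5.3) we may iterate this to get
$$E_p^{\,e_p}E_{p+1}^{\,e_p+e_{p+1}}=E_{p,p+1}^{\,e_p}E_{p+1}^{\,e_{p+1}}.$$
Apply this for $p=-1,0,\dots,q-1$ in turn. Since $E_{-1}=K$ and $E_q=E_{q,q+1}$, the spaces in (5.4) and (5.5) are equal. ∎

### The reduction step

Let $r\ge1$, and let $F\in\Sigma_r(W)$ be nonzero and homogeneous of degree $m$, with leading profile $\nu$. Let $p_0$ be the first level with $\nu_{p_0}>0$. Let $p_1\ge p_0$ be minimal with $\nu_{p_1+1}=0$. Put
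$$U'=U\cap x^{\lfloor p_1/2\rfloor+1}R,\qquad V'=V\cap x^{\lceil p_1/2\rceil+1}R,\qquad W'=W\cap x^{p_1+2}R.$$

**Proposition 5.2.** *Suppose either that $p_1-p_0\ge2r$, or that both of the following hold:*

1. *$\ell_p\ge r$ for $-1\le p\le p_1$;*
2. *$\Sigma_{r-s}(W')=I_{r-s+1}(U',V')$ for all integers $s$ with $(p_1-p_0)/2<s\le r$.*

*Then $F$ is congruent modulo $I_{r+1}(U,V)$ to zero or to a form of degree $m$ with smaller leading profile.*

*Proof.* Suppose first that $p_1-p_0\ge2r$. Each monomial of profile $\nu$ is divisible by a product $\prod_{i=0}^rz_{f_ig_i}$, where $f_i\in U$ and $g_i\in V$ are monomials of $x$-degrees $\lfloor p_0/2\rfloor+i$ and $\lceil p_0/2\rceil+i$. By (P1), this product is the only term of largest profile in $[f\,|\,g]$. So all monomials of profile $\nu$ can be removed.

Now assume that $p_1-p_0<2r$ and that (1) and (2) hold. Call the entries of a profile at levels at most $p_1$ its *truncation*. Let $F_0$ be the component of $F$ with the largest truncation, namely $(\nu_0,\dots,\nu_{p_1})$. It suffices to find a form in $I_{r+1}(U,V)$ equal to $F_0$ plus terms of smaller truncation.

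Let $\alpha_1\le\dots\le\alpha_t$ list the levels $p_0,\dots,p_1$ with multiplicities $\nu_p$. Expand
$$\widetilde F=\sum_\gamma x_1^{\gamma_1}\cdots x_t^{\gamma_t}\,C_\gamma(y_1,\dots,y_t;P_{t+1},\dots,P_m).$$
Then $F_0$ is a nonzero constant times $\pi(x^\alpha C_\alpha)$. Since $\nu$ is maximal and $\nu_{p_1+1}=0$, we may regard $C_\alpha$ as an element of $N\otimes M$. Here $N$ is the space of polynomials in $y_1,\dots,y_t$ with $\deg_{y_i}\le u_{\alpha_i}$, and $M=\operatorname{Sym}^{m-t}W'$.

*Step 1: vanishing.* Let $i+j=r$. We claim that $C_\alpha$ vanishes whenever $y$ lies on the flat of a partition into at most $i$ cliques and $P_{t+1},\dots,P_m$ take at most $j$ values.

For each block $B$, set all $x_l$ with $l\in B$ equal to one indeterminate $\xi_B$. By (5.1), $\widetilde F$ becomes zero. Extracting a coefficient in the $\xi_B$ gives $\sum C_\gamma=0$, where $\gamma$ runs over the vectors with the same block sums as $\alpha$.

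If $\gamma$ is a rearrangement of $\alpha$ within blocks, then $C_\gamma=C_\alpha$ on the flat, by symmetry. Any other $\gamma$ has larger profile than $\alpha$, by (P2). Both lists have $t$ entries, so the first difference is at a level at most $p_1$. Hence $C_\gamma=0$ by maximality of $\nu$. Thus a positive integer multiple of $C_\alpha$ vanishes, which proves the claim.

*Step 2: decomposition.* Let $N_s\subseteq N$ consist of the $s$-null polynomials. Put $M_0=M$ and $M_s=M\cap\Sigma_{s-1}(W')$ for $s\ge1$. By Step 1, $C_\alpha$ maps to zero in $(N/N_{i+1})\otimes(M/M_{j+1})$ whenever $i+j=r$. Choosing bases adapted to these two decreasing filtrations gives
$$C_\alpha\in\sum_{s=0}^{r+1}N_s\otimes M_{r+1-s}.$$
There are $s_0=\lfloor(p_1-p_0)/2\rfloor+1$ pairwise nonadjacent indices, so $N_{s_0}=N$. We may therefore restrict the sum to $s\ge s_0$.

By (1) we have $u_{\alpha_i}\ge2r\ge2s-2$, so Lemma 4.1 applies to $N_s$. By (2) we have $M_{r+1-s}\subseteq I_{r+1-s}(U',V')$, where the minor of size zero is $1$. Expand all coefficients into monomials. Then $F_0$ is a linear combination of terms
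$$\pi(x^\beta c)\cdot[f'\,|\,g']\cdot\mu ,$$
each of degree $m$ and truncation $(\nu_0,\dots,\nu_{p_1})$. Here $\beta$ is a sublist of $\alpha$ of some length $s$, and $c$ is as in Lemma 5.1. The minor $[f'\,|\,g']$ has size $r+1-s$, with monomial rows in $U'$ and monomial columns in $V'$. The factor $\mu$ is a monomial. By Lemma 5.1, we may replace $\pi(x^\beta c)$ by $[f\,|\,g]_\beta$ for a $\beta$-minor.

*Step 3: concatenation.* Consider $[f,f'\,|\,g,g']\in I_{r+1}(U,V)$. Every $f'$ has larger $x$-degree than every $f$, and likewise for $g'$ and $g$. A term of this determinant that is not block diagonal pairs some $f_i$ with a $g'$ and some $f'$ with a $g_j$. Exchanging these partners strictly increases the truncation by (P1), because $f_ig_j$ has $x$-degree at most $p_1$. Repeated exchanges end in a block diagonal term. Hence
$$[f,f'\,|\,g,g']=[f\,|\,g]_\beta\,[f'\,|\,g']+\text{terms of truncation smaller than that of }\beta.$$
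Multiplying by $\mu$ and summing gives the required form. ∎

## 6. Proof of Theorem B

We first observe that the triple $(U',V',W')$ is again of the form (5.2).

Suppose that $h\ge p_1+2$, and put $i=\lfloor p_1/2\rfloor+1$ and $j=\lceil p_1/2\rceil+1$. Then
$$U'=x^i\,T(\lfloor h/2\rfloor-i,\ a-\epsilon i),\qquad V'=x^j\,T(\lceil h/2\rceil-j,\ b-\epsilon j).\tag{6.1}$$
The two first arguments differ by at most $1$ and add up to $h-p_1-2$. So after removing the powers of $x$, and possibly exchanging $U'$ and $V'$, we obtain (5.2) with $h-p_1-2$ in place of $h$. These operations affect neither the minors nor the secant ideals. If instead $h<p_1+2$, then $W'=0$, and hypothesis (2) of Proposition 5.2 is trivial.

**Theorem 6.1.** *In (5.2), suppose that $a-\epsilon\lfloor h/2\rfloor\ge r$ and $b-\epsilon\lceil h/2\rceil\ge r$. Then $\Sigma_r(W)=I_{r+1}(U,V)$.*

*Proof.* We use induction on $r$. The case $r=0$ is the equality $W=UV$. For $r\ge1$, hypothesis (1) of Proposition 5.2 holds by assumption. Hypothesis (2) holds by induction, because (6.1) leaves the two quantities in the statement unchanged. There are finitely many profiles in each degree, so repeated reduction takes every form in $\Sigma_r(W)$ to zero. ∎

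### The surface $\mathbb P^1\times\mathbb P^1$

Apply Theorem 6.1 with $\epsilon=0$, $h=a_1+b_1$, $a=a_2$ and $b=b_2$. This proves Theorem B(2) when $a_1=\lfloor h/2\rfloor$. Now apply Proposition 2.2 and its transpose with $L=H^0\mathcal O(1,0)$. They show that the ideal of minors is the same for all splittings $h=a_1+b_1$ with $a_1,b_1\ge r$. ∎

To see that the bound is sharp, suppose that $a_1<r$ and $a_1+b_1\ge2r$. The minors then vanish on the whole span of a curve $\mathbb P^1\times\{\mathrm{pt}\}$. At a general point of that span, the balanced catalecticant has rank at least $r+1$. So that point is not in $\sigma_r$.

### The plane

By Theorem A we may take $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$. With $\epsilon=1$ and $h=d$, the spaces (5.2) are $R_{\le a}$, $R_{\le b}$ and $R_{\le d}$. We prove
$$\Sigma_r(R_{\le d})=I_{r+1}(a,b)\qquad\text{for }d\ge r(r+3)$$
by induction on $r$. The case $r=0$ is trivial. Let $r\ge1$, and let $F\in\Sigma_r(R_{\le d})$ be a nonzero form.

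We claim that Proposition 5.2 applies whenever $p_0\le2r-1$. We may assume that $p_1-p_0\le2r-1$, so that $p_1\le4r-2$. Since $d\ge r(r+3)\ge6r-2$, for $p\le p_1$ we have
$$\ell_p\ge\lfloor d/2\rfloor-\lceil p/2\rceil\ge(3r-1)-(2r-1)=r .$$
This is hypothesis (1).

Next let $(p_1-p_0)/2<s\le r$. Then $p_1\le2r+2s-2$. So $W'=x^{p_1+2}R_{\le e}$, where
$$e=d-p_1-2\ \ge\ r(r+3)-2r-2s\ =\ (r-s)(r-s+3)+(s-1)(2r-s).$$
The last product is nonnegative. Hypothesis (2) therefore holds by induction and (6.1), which proves the claim.

After repeated reduction, we may assume that $F$ involves only variables of level at least $2r$. In homogeneous terms, $F\in\operatorname{Sym}(x_1^{2r}S_{d-2r})$.

Both ideals are stable under exchanging $x_0$ and $x_1$. After this exchange,
$$F\in\operatorname{Sym}(R_{\le d-2r})\subseteq\operatorname{Sym}T(d-2r,d),$$
and so $F\in\Sigma_r(T(d-2r,d))$. Apply Theorem 6.1 with $h=d-2r$, for which $a-\lfloor h/2\rfloor=b-\lceil h/2\rceil=r$. It gives
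$$F\in I_{r+1}\big(T(a-r,a),\,T(b-r,b)\big)\subseteq I_{r+1}(a,b).$$
This proves the case $n=2$.

### The case $r=3$ in all dimensions

The ideal $I_4(1,d-1)$ contains every irreducible $GL_{n+1}$-subrepresentation of $\operatorname{Sym}S_d$ whose partition has at least four parts [We, Corollary 7.2.3]. By Theorem A, so does $I_4(a,d-a)$ for $3\le a\le d-3$. Any other irreducible subrepresentation of the ideal of $\sigma_3$ has a highest weight vector in $\operatorname{Sym}K[x_0,x_1,x_2]_d$. That vector vanishes on $\sigma_3(v_d(\mathbb P^2))$, so it lies in $I_4(a,d-a)$ by the case $n=2$. Since this ideal is $GL_{n+1}$-stable, the proof of Theorem B is complete. ∎
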